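\documentclass[11pt,oneside,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\subsection}{\refstepcounter{subsection}%
\par\bigskip\noindent\textbf{\upshape\thesubsection. }}
\renewcommand{\subsubsection}{\refstepcounter{subsubsection}%
\par\medskip\noindent\textbf{\upshape\thesubsubsection. }}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newcommand{\Wo}{\mathring W}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cN}{\mathcal N}
\newcommand{\hN}{\widehat{\mathcal N}}
\newcommand{\cM}{\mathcal M}
\newcommand{\K}{\mathbb K}
\newcommand{\hK}{\widehat{\mathbb K}}
\newcommand{\aux}[1]{\ref{par:2}.\ref{#1}}
\newcommand{\main}[1]{\ref{par:3}.\ref{#1}}

\title{\begin{flushleft}\normalsize UDC~517.984\end{flushleft}
Exact remainder and inverse problems for the spectrum
of a string with discrete self-similar weight}
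\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We consider the boundary problem
\[
 -y''-\lambda\rho y=0,\qquad y(0)=y(1)=0,
\]
whose weight has a self-similar primitive of zero spectral order. Without any
non-degeneracy assumption, we find the exact second term of the eigenvalue
asymptotics. Outside one explicitly described case, its logarithm is quadratic
in the number of the eigenvalue. We also describe all possible sets of leading
coefficients, and we prove that the large eigenvalues determine the weight up to
reflection, apart from explicit one-parameter families.
\end{abstract}

\section{Introduction}\label{par:1}
\subsection
This paper is concerned with the spectrum of the boundary problem
\begin{equation}\label{eq:bp}
 -y''-\lambda\rho y=0,\qquad y(0)=y(1)=0,
\end{equation}
in which \(\rho=P'\in\Wo_2^{-1}[0,1]\) and \(P\in L_2[0,1]\) is self-similar of
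zero spectral order. Vladimirov and Sheipak \cite{DW} assumed that none of the
basic jumps of \(P\) vanishes, and proved that the large eigenvalues then split
into finitely many series \(\pm\mu_lQ^{-k}(1+o(1))\) with an explicit
\(Q\in(0,1)\). Their argument gives a geometric bound for the remainder. We drop
the assumption on the jumps and prove three results.
\begin{enumerate}
\item Each series has the form
\[
 \pm\mu_lQ^{-k}\bigl[1+CB^kQ^{pk(k+1)}(1+o(1))\bigr],
\]
where \(p\) is an explicit integer, \(B>0\), and \(C\) is \emph{never} zero
(statement \main{tm:main}). Under the assumption of \cite{DW} one has
\(p\geqslant1\).
\item Two series never merge, and this is the only restriction on the numbers
\(\mu_l\). This remains true when the positions and signs of the jumps are
prescribed, provided that the jumps are independent parameters (statement
\main{tm:onto}).
\item In general infinitely many weights share the same \(\mu_l\). The large
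eigenvalues themselves, however, determine the weight up to reflection, with
one explicit exception (statement \main{tm:uniq}).
\end{enumerate}

\subsection
The theorem of \cite{DW} was carried over to equations of higher even order in
\cite{HO}, with the same assumption and the remainder \(o(1)\). It was applied
to Jacobi matrices in \cite{JO}. The leading term of the counting function for
more general operators was found in \cite{NS}. For zeros of entire solutions of
\(q\)-difference equations, asymptotics by geometric progressions are
established in \cite{B} under a condition on the Newton--Puiseux diagram. When
the self-similarity has only two pieces, the eigenvalues are given by the zeros
of the Hahn--Exton \(q\)-Bessel function. Much finer information is available
there \cite{ABC}, \cite[Appendix]{QL}, and we claim no novelty for the
asymptotics in that case.

No special functions are used below. We start from a uniform version of the
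inertia count of \cite{DW}, and then compare \eqref{eq:bp} with a scale-invariant
problem on an unbounded interval. The comparison uses an eigenfunction corrected
at the boundary, a device familiar from the theory of confined Schr\"odinger
operators (see, e.g., \cite{G}). The inequality \(C\neq0\) and the uniqueness
theorem rest on a rigidity property of certain divergent series. For uniqueness
we also use the difference analogue of the Ostrowski--Kolchin argument on
algebraic independence (cf.\ \cite{HS}).

\subsection
Let \(n\geqslant2\), \(0=\alpha_0<\dots<\alpha_n=1\) and
\(a_k=\alpha_k-\alpha_{k-1}\). Fix an index \(m\) and real numbers
\(\beta_1,\dots,\beta_n\) and \(d=d_m\neq0\). Put
\[
 a=a_m,\qquad q=ad,\qquad Sx=\alpha_{m-1}+ax,
\]
and assume \(ad^2<1\), so that \(q^2<a<1\). The function \(P\in L_2[0,1]\) is
defined by
\begin{equation}\label{eq:P}
 P=\beta_k\ \text{ on }(\alpha_{k-1},\alpha_k)\ \text{ for }k\neq m,\qquad
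 P\circ S=dP+\beta_m .
\end{equation}
Let \(\xi\) be the fixed point of \(S\), and let \(\zeta_k\) be the jump of \(P\)
at \(\alpha_k\), \(0<k<n\). Away from \(\xi\), the function \(P\) is a step
function with jumps \(d^j\zeta_k\) at the points \(S^j\alpha_k\),
\(j\geqslant0\). A point with a non-zero jump is called an \emph{atom}, and the
jump is its \emph{mass}. Put
\[
 Z_\pm=\#\{k:\pm\zeta_k>0\},\qquad N=Z_++Z_-,\qquad
 \zeta_*=\min\{|\zeta_k|:\zeta_k\neq0\}.
\]
The assumption of \cite{DW} is \(N=n-1\). We exclude only the case \(N=0\), in
which there is at most one eigenvalue.

For \(e\in\{0,1\}\), \(e\neq\xi\), the segment between \(\xi\) and \(e\) is called
the \emph{side} \(e\). There is one side if \(m\in\{1,n\}\), and there are two
otherwise. Let \(L_e\) be the length of the side, and \(N_e\) the number of
atoms \(\alpha_k\) on it. The side is \emph{loaded} if \(N_e>0\) and
\emph{empty} if \(N_e=0\). With \(N_*=\min_eN_e\), put
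\[
 (Q,Y_\pm,p)=\begin{cases}(q,\;Z_\pm,\;N_*)&\text{if }d>0,\\
 (q^2,\;N,\;2N_*)&\text{if }d<0.\end{cases}
\]

\subsection
Let \(\mathfrak H=\Wo_2^1[0,1]\), with
\(\langle y,z\rangle=\int_0^1y'\overline{z'}\,dx\). The identity
\(\langle Ty,z\rangle=-\int_0^1P\,(y\bar z)'\,dx\) defines a compact self-adjoint
operator \(T\). As in \cite{SF,DW}, the spectrum of \eqref{eq:bp} is that of the
pencil \(1-\lambda T\). The eigenvalues are simple and are numbered so that
\(\dots<\lambda_{-1}<0<\lambda_1<\dots\). Writing \(\ind\) for the negative index
of inertia, we put \(\cN(\lambda)=\ind(1-\lambda T)\). This is the number of
eigenvalues strictly between \(0\) and \(\lambda\).

Solutions of the equation are understood as in \cite{SP}: the functions \(y\) and
\(y^{[1]}=y'+\lambda Py\) are absolutely continuous, and
\((y^{[1]})'=\lambda Py'\). This is a linear system with integrable coefficients.
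Hence the Cauchy problem is well posed at every point, including \(\xi\), and
Wronskians are constant. A solution is linear between atoms, and at an atom of
mass \(M\) its derivative jumps by \(-\lambda My\).

\subsection
Formulas are numbered consecutively. A statement quoted outside its own section
carries the number of that section as a prefix. A sequence is called
\emph{negligible} if it decays faster than every geometric progression.

\section{Auxiliary notions and statements}\label{par:2}
\subsection
Let \(g_x\in\mathfrak H\) be defined by \(\langle y,g_x\rangle=y(x)\); in
particular \(g_0=g_1=0\). Let \(T'\) be obtained from \(T\) by deleting finitely
many atoms, possibly none, and let \(X\) be the closure of the set of remaining
atoms. For such an atom \(x\), of mass \(M\), let \(h_x\) be the hat function
with \(h_x(x)=1\) supported between the neighbouring points of
\(X\cup\{0,1\}\). Then \(T'h_x=Mg_x\). So if \(A=1-\lambda T'\) is invertible,
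\begin{equation}\label{eq:res}
 \|A^{-1}g_x\|=\frac{\|(A^{-1}-1)h_x\|}{|\lambda M|}
 \leqslant\frac{2\,\|A^{-1}\|\,\|h_x\|}{|\lambda M|}.
\end{equation}
Moreover, \(\ker T'=\{y:y|_X=0\}\). One inclusion follows from \(T'h_x=Mg_x\),
and the other by integrating over the complementary intervals of \(X\). We denote
the orthogonal projection onto \(\ker T'\) by \(\Pi\).

The constants in the next three statements depend only on \(a_k\), \(m\), \(d\)
and the signs of the \(\zeta_k\).

\subsubsection\label{l:count}
{\itshape There are \(c,\gamma,R>0\) such that for
\(r=|\lambda|\zeta_*\geqslant R\) and \(\eta=cr^{-\gamma}\)
\begin{equation}\label{eq:count}
 \cN\bigl((1-\eta)q\lambda\bigr)\leqslant\cN(\lambda)-Z_{\sgn\lambda}
 \leqslant\cN\bigl((1+\eta)q\lambda\bigr).
\end{equation}}

\begin{proof}
Let \(T'\) be obtained by deleting the \(N\) atoms \(\alpha_k\), and put
\(\cN'(\lambda)=\ind A\). By \eqref{eq:P}, the form of \(A\) has index
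\(\cN(q\lambda)\) on the subspace \(\mathfrak H_0=\{y:y(S0)=y(S1)=0\}\). Thus
\(|\cN'(\lambda)-\cN(q\lambda)|\leqslant2\), and also
\(|\cN'(\lambda)-\cN(\lambda)|\leqslant N\). Consequently the pencil
\(1-\lambda T'\) has at most \(2N+4\) eigenvalues between \(q^2\lambda\) and
\(\lambda\).

Put \(2\gamma=\ln a/\ln q^2\in(0,1)\), and call \(\lambda\) \emph{good} if
\(\|A^{-1}\|\leqslant r^\gamma\). If \(c\) and \(r\) are large, the bound just
obtained gives good points between \(\lambda\) and each of
\((1\pm\eta)\lambda\). By monotonicity it suffices to prove that
\(\cN(\lambda)=\cN(q\lambda)+Z_{\sgn\lambda}\) for good \(\lambda\) with large
\(r\).

For such \(\lambda\) and each fixed \(x\in X\) we have
\(\|A^{-1}g_x\|=O(r^{-\gamma})\). For atoms this follows from \eqref{eq:res}.
For \(x=\xi\), take an atom \(x'=S^j\alpha_k\) with \(|q|^jr\asymp1\). Since
\(\|h_{x'}\|=O(a^{-j/2})\) and \(\|g_\xi-g_{x'}\|\leqslant a^{j/2}\), we get
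\(\|A^{-1}g_\xi\|=O(r^\gamma a^{j/2})=O(r^{-\gamma})\).

The points \(\alpha_k\), \(0<k<n\), lie outside \(X\). The vector
\((1-\Pi)g_{\alpha_k}\) is a convex combination of the \(g_x\) at the two points
of \(X\cup\{0,1\}\) adjacent to \(\alpha_k\). Therefore the matrix
\((\langle A^{-1}g_{\alpha_i},g_{\alpha_k}\rangle)\) differs by \(O(r^{-\gamma})\)
from the positive definite Gram matrix of the vectors \(\Pi g_{\alpha_k}\).

In particular, the form of \(A\) is positive definite on the span of
\(A^{-1}g_{S0}\) and \(A^{-1}g_{S1}\). The \(A\)-orthogonal complement of this
span is \(\mathfrak H_0\), so \(\ind A=\cN(q\lambda)\). Next, write
\(1-\lambda T=A-VDV^*\), where \(D=\operatorname{diag}(\lambda\zeta_k)\), the
columns of \(V\) are the \(g_{\alpha_k}\), and only indices with \(\zeta_k\neq0\)
are used. The two Schur complements of
\(\left(\begin{smallmatrix}A&V\\V^*&D^{-1}\end{smallmatrix}\right)\) give
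\[
 \cN(\lambda)+\ind D=\ind A+\ind(D^{-1}-V^*A^{-1}V)=\ind A+N,
\]
because \(\|D^{-1}\|=1/r\). Finally, \(N-\ind D=Z_{\sgn\lambda}\).
\end{proof}

\subsubsection\label{l:lim}
{\itshape If \(Y_\pm=0\), there are finitely many eigenvalues of the sign \(\pm\).
Otherwise the limits
\[
 \mu_l^\pm=\lim_{k\to\infty}Q^k|\lambda_{\pm(l+kY_\pm)}|>0,\qquad l=1,\dots,Y_\pm,
\]
exist. They depend continuously on the \(\beta_k\) as long as the signs of the
\(\zeta_k\) are fixed. If \(d<0\), then \(q\lambda_{-(j+Z_-)}/\lambda_j\to1\).}

\begin{proof}
The first and the last assertions are immediate from \eqref{eq:count}. Applying
\eqref{eq:count} once if \(d>0\), and twice if \(d<0\), we get
\[
 Q\lambda_{\pm(j+Y_\pm)}/\lambda_{\pm j}
 =1+O\bigl((|\lambda_{\pm j}|\zeta_*)^{-\gamma}\bigr).
\]
Along each series these errors decrease geometrically. So the limits exist and
are locally uniform in the \(\beta_k\). Each single eigenvalue is continuous in
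the \(\beta_k\), since \(T\) is.
\end{proof}

For \(\pm\lambda>0\) put
\[
 \hN(\lambda)=\sum_{l=1}^{Y_\pm}
 \bigl\lceil\log_{1/Q}(|\lambda|/\mu_l^\pm)\bigr\rceil .
\]
If \(Y_\pm=0\), let \(\hN(\lambda)\) be instead the number of eigenvalues of the
sign \(\pm\). Put also
\(U_\varepsilon(\lambda)=\{\lambda\exp t:|t|\leqslant\varepsilon\}\).

\subsubsection\label{l:hat}
{\itshape For each \(\varepsilon>0\) there is \(R\) with the following property.
If \(|\lambda|\zeta_*\geqslant R\) and one of the functions \(\cN\), \(\hN\) is
constant on \(U_\varepsilon(\lambda)\), then the other takes the same value on
\(U_{\varepsilon/2}(\lambda)\).}

\begin{proof}
Iterating \eqref{eq:count}, we see that \(\cN(Q^{-k}\lambda)-kY_{\sgn\lambda}\)
lies between the two numbers \(\cN((1\pm c'r^{-\gamma})\lambda)\), where \(c'\)
does not depend on \(k\). At points of continuity of \(\hN\) this quantity tends
to \(\hN(\lambda)\). It remains to use the monotonicity of both functions.
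\end{proof}

\subsection
By \eqref{eq:P}, \(\zeta_k=\beta_{k+1}-\beta_k\), except that \(d\beta_1\) is added
for \(k=m-1\) and \(d\beta_n\) is subtracted for \(k=m\). If \(1<m<n\) and
\(d=1\), this forces \(\sum\zeta_k=0\). In all other cases the kernel of the map
\(\beta\mapsto\zeta\) is one-dimensional and corresponds to constant \(P\). The
jumps can then be chosen freely, and \(T=\sum\zeta_kT_k\) with fixed operators
\(T_k\). In these cases we say that the jumps are \emph{independent}.

The next statement shows that jumps of very different sizes contribute
separately to the spectrum.

\subsubsection\label{l:hier}
{\itshape Let the jumps be independent, and let \(k_1,\dots,k_N\) be the indices
of the non-zero jumps, in any order. There are functions \(\cM_1,\dots,\cM_N\),
not depending on the values of the jumps, with the following properties.

On each half-line \(\cM_i(z)=\lceil\log_{1/Q}(|z|/c)\rceil\) with some \(c>0\),
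except that for \(d>0\) and \(z<0\) it is a constant integer.

For each \(\varepsilon>0\) there is \(\delta>0\) such that, if
\(|\zeta_{k_{i+1}}|\leqslant\delta|\zeta_{k_i}|\) for all \(i<N\) and the function
\(\cM(\lambda)=\sum_i\cM_i(\zeta_{k_i}\lambda)\) is constant on
\(U_\varepsilon(\lambda_0)\), then \(\hN(\lambda_0)=\cM(\lambda_0)\).}

\begin{proof}
For \(N=1\) take as \(\cM_1\) the function \(\hN\) of the operator \(T_{k_1}\).
For \(N>1\) we argue by induction. Write \(T=T'+\zeta_{k_N}T''\) with
\(T''=T_{k_N}\), and let \(X\), \(\Pi\), \(\cN'\) belong to \(T'\). Put
\(\cN''(z)=\ind(1-z\Pi T''\Pi)\).

Suppose that the side containing \(\alpha_{k_N}\) carries atoms of \(T'\). Then the
atoms of \(T''\) lie in different complementary intervals of \(X\), and from the
second one on these intervals are successive images under \(S\). The eigenvalues
of \(1-z\Pi T''\Pi\) are therefore \(cq^{-j}\), \(j\geqslant1\), with \(c>0\), and
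one more positive number. So for large \(|z|\) the function \(\cN''\) coincides
with a function \(\cM_N\) of the required form. If that side carries no atoms of
\(T'\), then \(\cN''\) counts the eigenvalues of the Dirichlet problem on the side.
After rescaling this is a problem of our type with one positive jump, and we take
its function \(\hN\) as \(\cM_N\). In both cases \(\cN''\) and \(\cM_N\) are
related as in statement \ref{l:hat}.

Let \(\cM\), and hence each of its summands, be constant on
\(U_\varepsilon(\lambda_0)\). Both \(\cM\) and \(\hN\) increase by
\(Y_{\sgn\lambda_0}\) when the argument is divided by \(Q\). We may therefore
assume \(R\leqslant|\zeta_{k_N}\lambda_0|\leqslant R/Q\), where
\(R=R(\varepsilon)\) is large. By the induction hypothesis and statement
\ref{l:hat}, for small \(\delta\) the functions \(\cN'(\lambda)\) and
\(\cN''(\zeta_{k_N}\lambda)\) are constant on \(U_{\varepsilon/4}(\lambda_0)\),
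with sum \(\cM(\lambda_0)\).

Let \(\lambda\in U_{\varepsilon/8}(\lambda_0)\) and \(z=\zeta_{k_N}\lambda\). Then
\(z\) and the inverses of \(A=1-\lambda T'\) and \(1-z\Pi T''\Pi\) are bounded in
terms of \(\varepsilon\). For each atom \(x\in X\), estimate \eqref{eq:res} gives
\[
 \bigl\||A|^{-1/2}g_x\bigr\|^2\leqslant\|A^{-1}g_x\|\,\|g_x\|=O(\delta).
\]
These \(g_x\) span a dense subspace of \((\ker T')^\perp\). Hence
\(|A|^{-1/2}\to\Pi\) strongly as \(\delta\to0\), uniformly in the other
parameters. Since \(T''\) is compact,
\[
 |A|^{-1/2}(1-\lambda T)|A|^{-1/2}=\sgn A-z\Pi T''\Pi+o(1)
\]
in norm. The operator \(\sgn A-z\Pi T''\Pi\) commutes with \(\Pi\), has a uniformly
bounded inverse, and has index \(\cN'(\lambda)+\cN''(z)\). So for small \(\delta\)
we have \(\cN=\cM(\lambda_0)\) on \(U_{\varepsilon/8}(\lambda_0)\). Statement
\ref{l:hat} completes the proof.
\end{proof}

\subsection\label{pt:line}
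The function \(P\) is also self-similar with respect to every power \(S^h\), with
\(a,d,N_e\) replaced by \(a^h,d^h,hN_e\) (this remark is used in \cite{NS}). For
the rest of this section we may therefore assume \(d>0\).

Extend \(P\) to \(I=\bigcup_kS^{-k}[0,1]\) by the rule \(P\circ S=dP+\beta_m\). If
\(y\) solves the equation with parameter \(\lambda\), then \(y\circ S\) solves it
with parameter \(q\lambda\). The \emph{limit problem} is
\begin{equation}\label{eq:line}
 -\psi''-\mu\rho\psi=0\ \text{ on }I,\qquad\psi'\in L_2(I),\qquad
 \psi(\xi)=0\ \text{ if }\xi\in\{0,1\}.
\end{equation}
On a side and its continuation we use the coordinate \(t=|x-\xi|\). Two solutions
with square integrable derivatives near \(t=\infty\) are proportional. Indeed,
they are \(O(\sqrt t)\), so their constant Wronskian divided by \(\sqrt t\) is
square integrable.

Consider a loaded side, of length \(L=L_e\). Let \(t_i\), \(i\in\mathbb Z\), be the
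atoms on it and on its continuation, in increasing order, and let \(M_i\) be
their masses. We number them so that \(t_1,\dots,t_{N_e}\in[aL,L)\). Put
\[
 b_i=M_i(t_i-t_{i-1}),\qquad r_i=\frac{t_i-t_{i-1}}{t_{i+1}-t_i},\qquad
 \kappa_e=b_1\cdots b_{N_e}.
\]
Put \(\iota_e=1\) if \(t_1=aL\), and \(\iota_e=0\) otherwise. Then
\(b_{i+N_e}=b_i/q\) and \(r_{i+N_e}=r_i\), and the equation reads
\begin{equation}\label{eq:rec}
 y(t_{i-1})=(1+r_i-\lambda b_i)\,y(t_i)-r_i\,y(t_{i+1}).
\end{equation}

\subsubsection\label{l:jost}
{\itshape For each \(\lambda\neq0\) there is a non-trivial solution \(f\) on
\(t>0\) that decays faster than every power of \(t\). The function
\(\omega(\lambda)=a^{1/2}f(L)/f(aL)\) is holomorphic at infinity, and
\begin{equation}\label{eq:omega}
 \omega(\lambda)=a^{1/2}q^{\iota_e}\kappa_e^{-1}(-\lambda)^{-N_e}
 \bigl(1+O(1/\lambda)\bigr).
\end{equation}}

\begin{proof}
For the ratios \(w_i=f(t_i)/f(t_{i-1})\), equation \eqref{eq:rec} becomes
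\(w_i=(1+r_i-\lambda b_i-r_iw_{i+1})^{-1}\). If \(|\lambda b_i|\) is large, the
right side is a contraction of the unit disc in \(w_{i+1}\). The resulting
continued fraction converges uniformly and gives
\(w_i=-(\lambda b_i)^{-1}(1+O(|\lambda b_i|^{-1}))\), holomorphic in
\(1/\lambda\). This defines \(f\). Linear interpolation gives
\[
 \frac{f(L)}{f(aL)}=w_1\cdots w_{N_e}\,
 \frac{\vartheta+(1-\vartheta)w_{N_e+1}}{\vartheta+(1-\vartheta)w_1},\qquad
 \vartheta=\frac{t_1-aL}{t_1-t_0}.
\]
The last fraction in the product tends to \(q^{\iota_e}\).
\end{proof}

\subsubsection\label{l:simple}
{\itshape Let \(Y_\pm>0\). Then each \(\pm\mu_l^\pm\) is an eigenvalue of
\eqref{eq:line}, and \(\mu_1^\pm<\dots<\mu^\pm_{Y_\pm}<\mu_1^\pm/q\).}

\begin{proof}
Let \(y_k\) be an eigenfunction for \(\lambda_{\pm(l+kY_\pm)}\). The function
\(u_k=y_k\circ S^k\) is a solution on \(S^{-k}[0,1]\), with a parameter tending to
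\(\mu=\pm\mu_l^\pm\). Normalize its Cauchy data at \(\xi\) to have length one.
Along a subsequence, \(u_k\) converges locally in \(W_2^1\) to a non-trivial
solution \(\psi\) with parameter \(\mu\).

We claim that \(u_k'\), extended by zero, tends to \(\psi'\) in \(L_2(I)\). On an
empty side \(u_k\) is linear and \(\int|u_k'|^2=O(a^k)\). On a loaded side \(u_k\)
vanishes at the point \(a^{-k}L\in(t_i,t_{i+1}]\), where \(i=(k+1)N_e\). Its linear
continuation therefore satisfies \(|u_k(t_{i+1})|\leqslant W|u_k(t_i)|\), with
\(W\) independent of \(k\). Backward induction in \eqref{eq:rec} gives
\(|u_k(t_i)|\leqslant2|\mu b_i|^{-1}|u_k(t_{i-1})|\) for
\(i_0\leqslant i\leqslant(k+1)N_e\), with a fixed \(i_0\). So the tails of
\(u_k'\) are uniformly small, which proves the claim.

If two neighbouring numbers in the chain of inequalities were equal, we would
obtain in this way two non-trivial solutions of \eqref{eq:line} with orthogonal
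derivatives. Being proportional, they would be non-zero constants. This
contradicts the jump condition at an atom.
\end{proof}

\subsection
Let \(\hK\) be the field of real formal Laurent series in \(1/\lambda\), let
\(\K\) be the subfield of convergent ones, and put
\((\tau u)(\lambda)=u(q\lambda)\). For a loaded side and \(j\geqslant1\), define
polynomials \(c_j\), \(s_j\) by requiring that
\begin{equation}\label{eq:cs}
 y(a^jL)=c_j(\lambda)\,y(L)-a^{j/2}s_j(\lambda)\,y'(L-0)
\end{equation}
for all solutions \(y(t)\). Then
\[
 \deg c_j\leqslant\deg s_j=jN_e-\iota_e,\qquad c_j(0)=1,\qquad
 s_j(0)=L(a^{-j/2}-a^{j/2}).
\]
The solution \(\chi_j\) with \(\chi_j(a^jL)=0\) and \(\chi_j'(a^jL)=1\) satisfies
\(\chi_j(L)=a^{j/2}s_j\).

No \(\lambda_0\in\mathbb C\) is a zero of \(s_j\) for all large \(j\). Otherwise a
non-trivial solution would vanish at \(a^jL\) for all large \(j\). This would give
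\(s_1(q^j\lambda_0)=0\) for all large \(j\), whereas \(s_1(0)\neq0\).

Put
\[
 \omega_j=\omega\cdot\tau\omega\cdots\tau^{j-1}\omega
 =a^{j/2}\frac{f(L)}{f(a^jL)},\qquad\Gamma_j=s_j\omega_j\in\K .
\]
If \(v\) is a solution with \(fv'-f'v=1\), then
\(\chi_j=f(a^jL)v-v(a^jL)f\), and so \(\Gamma_j=f(L)^2\,[v/f]_{a^jL}^{L}\).
Splitting the increment and rescaling, we get
\(\Gamma_{i+j}=\Gamma_j+\omega_j^2\,\tau^j\Gamma_i\). Hence \(\Gamma_j\) converges
in \(\hK\) to a series \(\Gamma\), and
\begin{equation}\label{eq:Gamma}
 \Gamma=\Gamma_j+\omega_j^2\,\tau^j\Gamma,\qquad
 \Gamma_j=\Gamma\cdot\bigl(1+O(\lambda^{-2j})\bigr).
\end{equation}
The leading term of \(\Gamma\) is a non-zero multiple of \(\lambda^{-\iota_e}\).
Finally, put
\[
 E=\omega^2\,\frac{\tau\Gamma}{\Gamma},\qquad
 G=\frac{\Gamma}{\omega\,\tau\Gamma}=\lim_{j\to\infty}\frac{s_{j+1}}{\tau s_j}.
\]

Two sides, of the same weight or of different weights, are called \emph{similar}
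if they coincide after the rescaling \(t_i\mapsto t_i/L\), \(M_i\mapsto LM_i\).
This rescaling divides \(s_j\) and \(\Gamma\) by \(L\), and preserves \(\omega\),
\(E\) and \(G\).

\subsubsection\label{l:rigid}
{\itshape If two loaded sides with the same \(q\) satisfy \(E=\tilde E\), then
\(a=\tilde a\) and the sides are similar.}

\begin{proof}
Put \(V=\Gamma/\tilde\Gamma\) and \(u_j=s_j/\tilde s_j\). By \eqref{eq:Gamma},
\[
 1-\Gamma_j/\Gamma=\omega_j^2\,\tau^j\Gamma/\Gamma=E\cdot\tau E\cdots\tau^{j-1}E .
\]
Comparing the two sides, we obtain
\[
 u_j=V\tilde\omega_j/\omega_j,\qquad
 (\tilde\omega_j/\omega_j)^2=\tau^jV/V,\qquad u_j^2=V\,\tau^jV .
\]
Hence \(V=\pm u_1u_2/\tau u_1\) is a rational function, finite and non-zero at the
origin. A zero of \(V\) would be a zero of \(s_j\) for all large \(j\), and a pole
would be a zero of \(\tilde s_j\) for all large \(j\). So \(V\) is constant and
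\(\omega=\pm\tilde\omega\). Since all \(u_j(0)\) are positive, we get
\(\omega=\tilde\omega\) and \(s_j=V\tilde s_j\). The equality
\(s_2(0)/s_1(0)=a^{1/2}+a^{-1/2}\) now gives \(a=\tilde a\).

Rescale both sides to unit length, so that \(s_j=\tilde s_j\). Applying
\eqref{eq:cs} to \(f\) and \(\tilde f\), we find
\(c_j-\tilde c_j=a^{j/2}s_jw\), where \(w\) does not depend on \(j\). The \(s_j\)
have no common zero, so the rational function \(w\) is a polynomial. It is
constant by comparison of degrees, and it vanishes at the origin. Thus
\(c_j=\tilde c_j\). The Stieltjes continued fraction
\[
 \frac{a^{j/2}s_j}{c_j}=(1-t_{N_e})+\cfrac1{-\lambda M_{N_e}
 +\cfrac1{(t_{N_e}-t_{N_e-1})+\cdots}}
\]
determines all atoms in \((a^j,1)\) and their masses.
\end{proof}

\subsection
The remaining three statements are needed only for the uniqueness theorem. All
sides in them are loaded.

\subsubsection\label{l:inner}
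{\itshape For \(\lambda\in i\mathbb R\), let \(y\) be a non-trivial solution such
that \(y\,y^{[1]}=0\) at \(\xi\) or at a point beyond \(\xi\), as seen from the
given side. Then \(a^{1/2}y(L)/y(aL)\) has the asymptotic expansion \(G\) as
\(\lambda\to i\infty\).}

\begin{proof}
Take real parts in the identity
\begin{equation}\label{eq:energy}
 (y^{[1]}\bar y)'=|y'|^2+\lambda P\,(|y|^2)' .
\end{equation}
It follows that \(|y|\) is positive and non-decreasing in \(t>0\). The values of
any solution at three points are related by
\[
 s_{j+1}\,y(aL)=a^{1/2}\,\tau s_j\cdot y(L)+a^{-j/2}s_1\,y(a^{j+1}L).
\]
So \(a^{1/2}y(L)/y(aL)=s_{j+1}/\tau s_j+O(\lambda^{1-j})\) for every \(j\).
\end{proof}

\subsubsection\label{l:div}
{\itshape The series \(\Gamma\) does not belong to \(\K\).}

\begin{proof}
Let \(y(\xi)=0\) and \(w=y'(L-0)/y(L)\). By \eqref{eq:energy}, the function
\(-w/\lambda\) maps the upper half-plane into itself. Its poles include the
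Dirichlet eigenvalues of the side, which form an unbounded set by statement
\ref{l:lim}. On the imaginary axis \(w\) is bounded, because \(|y|\) is monotone
and \(y\) is linear on \([t_{N_e},L]\).

Suppose \(\Gamma\in\K\). By statement \ref{l:inner} and \eqref{eq:cs}, the function
\(-w/\lambda\) then has a convergent asymptotic expansion
\(-\sum_{j\geqslant0}\gamma_j\lambda^{-j-1}\) along \(i\mathbb R_+\), with real
coefficients. By the Hamburger--Nevanlinna theorem \cite[Theorem~3.2.1]{A}, it is
the Stieltjes transform of a positive measure with moments \(\gamma_j\). The
convergence forces this measure to have bounded support, a contradiction.
\end{proof}

\subsubsection\label{l:factor}
{\itshape Let two finite families of sides with the same \(q\) satisfy
\(\prod G/\prod\tilde G\in\K\). Then there is a bijection between the families
under which corresponding sides are similar and have the same \(a\).}

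\begin{proof}
First, if \(u\in\hK\setminus\{0\}\) and \(b=\tau u/u\in\K\), then \(u\in\K\). Indeed,
we may assume \(u=1+O(1/\lambda)\), and then \(u\) is the convergent product
\(\prod_{i\geqslant1}b(q^{-i}\lambda)\). In particular,
\begin{equation}\label{eq:prod}
 \textstyle\prod\Gamma\big/\prod\tilde\Gamma\in\K .
\end{equation}

Among all the series \(\Gamma\), \(\tilde\Gamma\) choose a maximal collection
\(X_1,\dots,X_h\) such that \(1,X_1,\dots,X_h\) are linearly independent over
\(\K\). By \eqref{eq:Gamma}, \(\tau X_i=u_iX_i+v_i\) with \(u_i,v_i\in\K\),
\(u_i\neq0\). Let \(\tau\) act on the polynomial ring \(\K[x_1,\dots,x_h]\) by the
same formulas.

We claim that the \(X_i\) are algebraically independent. If not, take a non-zero
polynomial \(F\) with \(F(X)=0\) whose leading monomial in the graded lexicographic
order is minimal. Then \(\tau F\) also vanishes at \(X\) and has the same leading
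monomial, so \(\tau F\in\K F\). Since \(\partial_i\tau=u_i\tau\partial_i\), every
partial derivative \(F_1\) of \(F\), of any order, satisfies
\(\tau F_1\in\K F_1\). Choose one of degree exactly one. By the first paragraph
\(F_1(X)\in\K\), contrary to linear independence.

By statement \ref{l:div}, each \(\Gamma\) and each \(\tilde\Gamma\) is a polynomial
of degree exactly one in the \(X_i\). Unique factorization in \eqref{eq:prod} gives
a bijection with \(\Gamma=V\tilde\Gamma\), \(V\in\K\). Modulo the subspace \(\K\)
we have \(\tau\Gamma\equiv\omega^{-2}\Gamma\) and
\(\tau\tilde\Gamma\equiv\tilde\omega^{-2}\tilde\Gamma\). Since
\(\tilde\Gamma\notin\K\), it follows that \(\omega^2\,\tau V=\tilde\omega^2V\). This
means \(E=\tilde E\), and statement \ref{l:rigid} applies.
\end{proof}

\section{Main results}\label{par:3}
\subsection
We first compute the contribution of each side to the remainder. Let \(d>0\) and
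\(\mu=\pm\mu_l^\pm\), and let \(\psi\) be a real eigenfunction of \eqref{eq:line}
with \(\int_I|\psi'|^2dx=1\). For an empty side put \(\kappa_e=1\), \(\iota_e=0\)
and \(\Gamma_j=L_e\). Fix \(j\geqslant2\) and define
\[
 \nu_k=\mu q^{-k},\qquad
 \sigma_e(k)=\frac{a^k\,\psi(S^{-k}e)^2}{\Gamma_j(\nu_k)},\qquad
 B_e=\frac{a\,q^{\iota_e}}{\kappa_e^2\,\mu^{2N_e}},
\]
where \(\Gamma_j\) is the function belonging to the side \(e\).

\subsubsection\label{tm:sides}
{\itshape There are numbers \(C_e\neq0\), independent of \(j\), such that as
\(k\to\infty\)
\begin{gather}
 \sigma_e(k)=C_eB_e^k\,q^{N_ek(k+1)}\bigl(1+O(q^k)\bigr),\label{eq:sigma}\\
 1-\frac{\nu_k}{\lambda_{\pm(l+kY_\pm)}}=\sum_e\sigma_e(k)\,\bigl(1+o(1)\bigr).
 \label{eq:shift}
\end{gather}
If \(N_*\geqslant1\), each \(o(1)\) here can be replaced by \(O(q^{2(j-1)k})\).}

\begin{proof}
The function \(\psi_k=a^{k/2}\psi\circ S^{-k}\) is a normalized eigenfunction of
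\eqref{eq:line} for the eigenvalue \(\nu_k\). On an empty side \(\psi\) is a
non-zero constant, so \eqref{eq:sigma} is clear. On a loaded side \(\psi_k\) is a
non-zero multiple of \(f\), and hence \(\psi_k(e)/\psi_{k-1}(e)=\omega(\nu_k)\) for
large \(k\). By \eqref{eq:omega},
\begin{equation}\label{eq:ratio}
 \frac{\sigma_e(k)}{\sigma_e(k-1)}
 =\Bigl(\omega^2\,\frac{\tau\Gamma_j}{\Gamma_j}\Bigr)(\nu_k)
 =B_e\,q^{2N_ek}\bigl(1+O(q^k)\bigr).
\end{equation}
This gives \eqref{eq:sigma}. All \(\Gamma_j\) have the same leading term, so
\(C_e\) does not depend on \(j\).

We now correct \(\psi_k|_{[0,1]}\) to a function \(u\in\mathfrak H\). On a loaded
side we subtract \(\theta_e\chi_j(t)\) for \(t\geqslant a^jL\), where
\(\theta_e=\psi_k(e)/\chi_j(L)\), and we put \(x_e=S^je\). On an empty side we
subtract \(\theta_et\), where \(\theta_e=\psi_k(e)/L\), and we put \(x_e=\xi\).
The equation is violated only by an extra jump \(-\theta_e\) of the derivative at
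\(x_e\). So for \(A=1-\nu_kT\) we have
\begin{equation}\label{eq:quasi}
 Au=\sum_e\theta_eg_{x_e},\qquad
 \langle Au,u\rangle=\sum_e\theta_e\psi_k(x_e)=\sum_e\sigma_e(k).
\end{equation}

On a loaded side \(\deg s_j\geqslant j-1\), so
\(\theta_e^2=O(q^{2(j-1)k}|\sigma_e(k)|)\). The Dirichlet integrals of the
correction, and of \(\psi_k\) over \(t\geqslant a^jL\), are negligible. On an empty
side \(\theta_e^2=\sigma_e(k)/L\), and the correction has Dirichlet integral
\(O(a^k)\). Thus \(\|Au\|\) and \(\|u\|-1\) tend to zero, and both are negligible
if \(N_*\geqslant1\).

Put \(\lambda=\lambda_{\pm(l+kY_\pm)}\). By statements \aux{l:lim} and
\aux{l:simple}, for a fixed small \(\varepsilon\) and large \(k\) this is the only
eigenvalue in \(U_\varepsilon(\nu_k)\). Let \(A_\perp^{-1}\) be zero on its
eigenfunction and the inverse of \(A\) on the orthogonal complement. These
operators are bounded uniformly in \(k\). Decomposing \(u\) accordingly, we get
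\[
 \langle Au,u\rangle=\Bigl(1-\frac{\nu_k}\lambda\Bigr)
 \bigl(\|u\|^2-\|A_\perp^{-1}Au\|^2\bigr)+\langle A_\perp^{-1}Au,Au\rangle .
\]
For \(N_*\geqslant1\) this proves the assertion.

For \(N_*=0\), the numbers \(\theta_e\) and \(\sigma_e(k)\) of the loaded side are
negligible, and it remains to check that \(A_\perp^{-1}g_\xi\to0\). This holds
because \(g_\xi\perp\ker T\), and \(A_\perp^{-1}\) tends to zero on every
eigenvector of \(T\) with non-zero eigenvalue.
\end{proof}

\subsubsection\label{tm:main}
{\itshape Let \(d\) have either sign, and let \(N\geqslant1\). If \(Y_\pm=0\), the
problem \eqref{eq:bp} has finitely many eigenvalues of the sign \(\pm\). If
\(Y_\pm>0\), there are numbers
\begin{equation}\label{eq:order}
 0<\mu_1^\pm<\dots<\mu_{Y_\pm}^\pm<\mu_1^\pm/Q,
\end{equation}
and numbers \(B_l^\pm>0\) and \(C_l^\pm\neq0\), such that as \(k\to\infty\)
\begin{equation}\label{eq:main}
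 \lambda_{\pm(l+kY_\pm)}=\pm\mu_l^\pm Q^{-k}
 \Bigl[1+C_l^\pm\,(B_l^\pm)^k\,Q^{pk(k+1)}\bigl(1+o(1)\bigr)\Bigr].
\end{equation}
The numbers \(\pm\mu_l^\pm Q^k\), \(k\in\mathbb Z\), are exactly the non-zero real
eigenvalues of the limit problem \eqref{eq:line}. If \(d<0\), then in addition
\(\lambda_{-(j+Z_-)}\sim\lambda_j/q\).}

\begin{proof}
In view of statement \aux{l:lim}, we may replace \(S\) by \(S^2\) when \(d<0\).
So let \(d>0\). The inequalities \eqref{eq:order} are in statement \aux{l:simple}.
By that statement and scaling, all \(\pm\mu_l^\pm q^k\) are eigenvalues of
\eqref{eq:line}. Conversely, the function \(u\) in \eqref{eq:quasi} can be built
from any real eigenvalue \(\mu\neq0\) of \eqref{eq:line}. Since \(\|Au\|\to0\) and
\(\|u\|\to1\), the problem \eqref{eq:bp} then has eigenvalues asymptotic to
\(\mu q^{-k}\). So \(\mu\) is one of the listed numbers.

Formula \eqref{eq:main} follows at once from \eqref{eq:sigma} and
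\eqref{eq:shift}, with \(B_l^\pm=\max\{B_e:N_e=N_*\}\), unless there are two sides
and
\[
 N_0=N_1,\qquad B_0=B_1,\qquad C_0=-C_1 .
\]
Consider this case, and let \(E_0\), \(E_1\) be the series \(E\) of the two sides.
If \(E_0=E_1\), then by statement \aux{l:rigid} the functions \(\Gamma_j\) of the
two sides differ by a positive factor. Then \(C_0C_1>0\), which is false. Hence
\(E_0/E_1=1+c\lambda^{-h}+\cdots\) with \(c\neq0\) and \(h\geqslant1\).

Choose \(j\) with \(2(j-1)>h\). The sequence \(z_k=-\sigma_0(k)/\sigma_1(k)\) tends
to \(1\). By \eqref{eq:ratio} and \eqref{eq:Gamma},
\(z_k/z_{k-1}=1+c\nu_k^{-h}(1+O(q^k))\). Multiplying these relations, we get
\[
 1-z_k=\frac{c\,q^h}{1-q^h}\,\nu_k^{-h}\bigl(1+O(q^k)\bigr).
\]
The right side of \eqref{eq:shift} equals
\(\sigma_1(k)\,(1-z_k+O(q^{2(j-1)k}))\). So \eqref{eq:main} holds with
\(B_l^\pm=B_1q^h\) and a non-zero constant.
\end{proof}

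\subsection
The inequalities \eqref{eq:order} are not only necessary but also sufficient.

\subsubsection\label{tm:onto}
{\itshape Fix \(n\), \(a_k\), \(m\) and \(d\), where \(d\neq1\) if \(1<m<n\). Fix
also the signs \(\sgn\zeta_k\in\{-1,0,1\}\), not all zero. Prescribe arbitrary
numbers \(\mu_l^\pm\) satisfying \eqref{eq:order}; if \(d<0\), prescribe only the
\(\mu_l^+\), which determine the \(\mu_l^-\). Then some weight with the given data
has exactly these leading coefficients in \eqref{eq:main}. If
\(\max(Y_+,Y_-)\geqslant2\), there are infinitely many such weights.}

\begin{proof}
If \(d>0\), put \(J_\pm=\{k:\pm\zeta_k>0\}\). If \(d<0\), put
\(J_+=\{k:\zeta_k\neq0\}\) and \(J_-=\varnothing\). For any ordering of these
indices, and for \(J_\pm\neq\varnothing\), the function \(\cM\) of statement
\aux{l:hier} has the form
\begin{equation}\label{eq:model}
 \cM(\lambda)=\sum_{k\in J_\pm}
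 \bigl\lceil\log_{1/Q}(|\zeta_k\lambda|/\gamma_k)\bigr\rceil,\qquad\pm\lambda>0 .
\end{equation}
Here the constant summands have been absorbed into one of the numbers
\(\gamma_k>0\).

Suppose first that \(J_+\) and \(J_-\) are not both singletons. Then there are
pairwise distinct integers \(h_k\), \(k\in J_+\cup J_-\), with zero sum over each
of the two sets. Order the indices by increasing \(h_k\). Label the prescribed
numbers \(\mu_l^\pm\) by the elements of \(J_\pm\), which gives a point
\(x^*\in\mathbb R^N\). Let \(\mathcal B\) be a closed ball centred at \(x^*\) on
which \eqref{eq:order} still holds. For \(x\in\mathcal B\) and \(s\in\mathbb N\),
take the jumps with the given signs and with
\[
 |\zeta_k|=\gamma_kQ^{sh_k}/x_k .
\]
Let \(\Phi_s(x)\in\mathbb R^N\) be the resulting leading coefficients, labelled in
the same way. The map \(\Phi_s\) is continuous by statement \aux{l:lim}.

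The \(h_k\) have zero sums, so \eqref{eq:model} equals
\(\sum_{k\in J_\pm}\lceil\log_{1/Q}(|\lambda|/x_k)\rceil\) for every \(s\). This
function passes from \(l-1\) to \(l\) at the \(l\)-th of the numbers \(x_k\), while
\(\hN\) does so at the \(l\)-th leading coefficient. The ratios of successive jumps
tend to zero as \(s\to\infty\). By statement \aux{l:hier}, \(\Phi_s(x)\to x\)
uniformly on \(\mathcal B\).

For large \(s\) the map \(x\mapsto x^*+x-\Phi_s(x)\) therefore sends
\(\mathcal B\) into itself. By Brouwer's theorem it has a fixed point, and there
\(\Phi_s(x)=x^*\). If \(N\geqslant2\), letting \(s\to\infty\) gives infinitely many
different weights.

Suppose now that \(d>0\) and there are just two non-zero jumps,
\(\zeta_+>0>\zeta_-\). By statement \aux{l:hier}, the products
\(\mu_1^\pm|\zeta_\pm|\) have finite positive limits as \(|\zeta_+/\zeta_-|\) tends
to \(0\), and also as it tends to \(\infty\). By continuity, \(\mu_1^+/\mu_1^-\)
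takes every positive value. It remains to multiply the weight by a positive
constant.
\end{proof}

\subsection
The information missing from the leading coefficients is contained in the
remainders. For a real function \(\varphi\in L_2[0,1]\), consider the family
\begin{equation}\label{eq:family}
 P_\xi(x)=\begin{cases}
 -\dfrac1\xi\,\varphi\Bigl(\dfrac{\xi-x}{\xi}\Bigr)&\text{for }x<\xi,\\[2ex]
 \dfrac1{1-\xi}\,\varphi\Bigl(\dfrac{x-\xi}{1-\xi}\Bigr)&\text{for }x>\xi,
 \end{cases}\qquad0<\xi<1 .
\end{equation}

\subsubsection\label{tm:uniq}
{\itshape Let \(\rho\) and \(\tilde\rho\) be two weights of the class considered,
with arbitrary and possibly different self-similarity parameters. Suppose that
their spectra coincide outside a bounded set. Then either the weights coincide up
to the reflection \(x\mapsto1-x\), or they have primitives in one family
\eqref{eq:family}. All members of such a family have the same spectrum.}

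\begin{proof}
By statement \aux{l:lim}, some positive integer powers of \(Q\) and \(\tilde Q\)
are equal. Passing to powers of \(S\) and \(\tilde S\), we may assume
\(q=\tilde q>0\).

Let \(\Delta(\lambda)=y(1)\), where \(y\) is the solution with \(y(0)=0\) and
\(y^{[1]}(0)=1\). This entire function satisfies \(\Delta(0)=1\), and its zeros are
the eigenvalues. They are simple, since \(\langle Ty,y\rangle\neq0\) for an
eigenfunction. By self-similarity, the norm of the transfer matrix of \([0,1]\) at
\(\lambda\) is at most its norm at \(q\lambda\) times a polynomial in
\(|\lambda|\). So \(\Delta\) has order zero, and \(R=\Delta/\tilde\Delta\) is a
rational function.

If there are two sides, write
\[
 P(\xi-L_0t)=\gamma_0-\varphi_0(t)/L_0,\qquad
 P(\xi+L_1t)=\gamma_1+\varphi_1(t)/L_1,\qquad0<t<1,
\]
where \(\varphi_e\) is any primitive of the rescaled side, and put
\(c=\gamma_1-\gamma_0\). For the equation with the primitive \(\varphi_e\), let
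\(D_e(\lambda)\) and \(H_e(\lambda)\) be the values at \(t=1\) of the solutions with
Cauchy data \((0,1)\) and \((1,0)\) at \(t=0\). They have no common zeros. Matching
solutions at \(\xi\) gives
\begin{equation}\label{eq:Delta}
 \Delta=L_0D_0H_1+L_1D_1H_0-cL_0L_1\lambda D_0D_1 .
\end{equation}
For the family \eqref{eq:family} this equals \(D_0H_0\) whatever \(\xi\) is, which
proves the last assertion.

\emph{Suppose that all sides of both weights are loaded.} Pass from \([0,1]\) to
\([0,S1]\) and then to \([S0,S1]\), applying statement \aux{l:inner} whenever an
endpoint moves. This shows that \(\Delta(\lambda)/\Delta(q\lambda)\) has the
expansion \(a\prod_e(a^{-1/2}G_e)\) along the imaginary axis, where \(G_e\) is the
series \(G\) of the side \(e\). Hence \(\prod G_e/\prod\tilde G_e\in\K\).

By statement \aux{l:factor}, \(a=\tilde a\) and, after a reflection if necessary,
corresponding sides are similar. If there is one side, this means
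\(\rho=\tilde\rho\). If there are two, the equalities \(G_e=\tilde G_e\) give
\(\tau R=R\), so \(\Delta=\tilde\Delta\). Use the same \(\varphi_e\) for both weights
in \eqref{eq:Delta}. If \(\xi=\tilde\xi\), we get \(c=\tilde c\), that is,
\(\rho=\tilde\rho\).

If \(\xi\neq\tilde\xi\), then \(D_0H_1-D_1H_0\) is a constant multiple of
\(\lambda D_0D_1\). So \(D_0\) and \(D_1\) have the same zeros. By the one-sided
case, the two sides of \(\rho\) are similar to each other. We can therefore take
\(\varphi_0=\varphi_1=\varphi\), and add a constant to \(\varphi\) so that \(c=0\).
Then \(\Delta=\tilde\Delta\) gives \(\tilde c=0\). Both weights thus come from the
family \eqref{eq:family}, whose set of weights is invariant under reflection.

\emph{Suppose that one of the weights has an empty side.} By statement
\ref{tm:sides}, its relative remainders are then of exact order \(a^k\), whereas
they are negligible when all sides are loaded. So the other weight has an empty
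side too, and \(a=\tilde a\). After reflections and addition of constants, both
primitives vanish on the left side.

Take \(\gamma_0=\gamma_1=0\). Then \(\varphi_1(at)=d\varphi_1(t)\), and
\eqref{eq:Delta} becomes
\[
 \Delta=L_0H_1\,(1+W),\qquad W=\frac{L_1D_1}{L_0H_1}.
\]
The values at \(t=a\) of the solutions defining \(H_1\) and \(D_1\) are
\(\tau H_1\) and \(a\,\tau D_1\). By statement \aux{l:inner}, the ratios
\(H_1/\tau H_1\) and \(D_1/\tau D_1\) have the expansions \(a^{-1/2}G\) and
\(a^{1/2}G\). Hence \(W(iq^{-k})=wa^k\) up to a negligible term, with a constant
\(w\). The same holds for \(\tilde\rho\).

It follows that the series \(G\,\tau R/(\tilde GR)\in\hK\), taken at
\(\lambda=iq^{-k}\), is an asymptotic expansion of
\[
 \frac{(1+wa^{k-1})(1+\tilde wa^k)}{(1+wa^k)(1+\tilde wa^{k-1})}.
\]
This expression is a convergent power series in \(a^k\). An asymptotic expansion
in geometric progressions is unique, so the two series have the same non-zero
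terms. Thus \(G/\tilde G\in\K\), and the loaded sides are similar by statement
\aux{l:factor}.

Using now the same \(\varphi_1\) for both weights, we have
\[
 \Delta=L_0H_1+L_1D_1,\qquad
 \tilde\Delta=\tilde L_0H_1+\tilde L_1(1-\tilde c\tilde L_0\lambda)D_1 .
\]
At each of the infinitely many common zeros of these functions,
\(L_0\tilde L_1(1-\tilde c\tilde L_0\lambda)=\tilde L_0L_1\). So \(\tilde c=0\) and
\(\xi=\tilde\xi\), that is, \(\rho=\tilde\rho\).
\end{proof}

\section{Examples}
\subsection
Take \(n=m=3\), \(a_k=1/3\), \(d=1/2\) and
\((\beta_1,\beta_2,\beta_3)=(0,2/3,1)\), which is the first example of \cite{DW}.
There is one side, with \(N_0=2\), \(\iota_0=1\) and \(\kappa_0=2/243\). The
leading coefficient of \(\Gamma\) is negative. Statement \main{tm:sides} gives, for
\(l=1,2\),
\[
 \lambda_{l+2k}=\mu_l\,6^k\Bigl[1+C_l\Bigl(\frac{6561}{8\mu_l^4}\Bigr)^k
 6^{-2k(k+1)}\bigl(1+O(6^{-k})\bigr)\Bigr],\qquad C_l<0 .
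\]
The values of \(\lambda_{1+2k}/6^k\) computed in \cite[Table~1]{DW} are \(4.9341\),
\(8.2322\), \(8.2330\), \(8.2330\). So the left side of \eqref{eq:shift} is about
\(-0.67\) for \(k=0\) and about \(-10^{-4}\) for \(k=1\). The asymptotic formula
predicts the ratio \(1.4\cdot10^{-4}\) for these two numbers.

\subsection
Take \(n=3\), \(m=2\), \(a_k=1/3\), \(d=1/2\) and
\((\beta_1,\beta_2,\beta_3)=(0,0,1)\). Here \(\zeta_1=0\) and \(\zeta_2=1/2\), so the
theorem of \cite{DW} does not apply. The left side is empty, and
\[
 \lambda_{1+k}=\mu_1\,6^k\bigl[1+2\,\psi(1/2)^2\,3^{-k}(1+o(1))\bigr],
 \qquad\psi(1/2)\neq0 .
\]
Thus the vanishing of a single jump can slow the convergence down to a geometric
rate.

\subsection
Fix \(a\) and \(d\neq1\). For \(0<\xi<1\) take \(n=3\), \(m=2\) and
\[
 a_1=(1-a)\xi,\quad a_3=(1-a)(1-\xi),\quad
 (\beta_1,\beta_2,\beta_3)=\Bigl(-\frac1\xi,\;0,\;\frac1{1-\xi}\Bigr).
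\]
These functions form the family \eqref{eq:family} with \(\varphi=d^j\) on
\((a^{j+1},a^j)\), and both of their basic jumps are non-zero. So the exception in
statement \main{tm:uniq} occurs even under the assumption of \cite{DW}.

\end{document}
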